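\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbE}{\mathbb E}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oG}{\overline G}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfV}{\mathsf V}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\no}[1]{{:}#1{:}}
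\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The deep water limit of the quantum ILW hierarchy]{Borel summation and the deep water limit of the quantum ILW hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonians of the quantum Intermediate Long Wave (ILW) hierarchy, defined by integrals over the double ramification cycles, are formal power series in the depth parameter, and these series can diverge. Buryak and Hernandez Rodriguez conjectured that, after a linear normalization, they have a deep water limit given by an explicit expression in the quantum Benjamin--Ono Hamiltonians of Nazarov and Sklyanin. They verified this up to the third Hamiltonian, and for $i\hbar=1$. We prove that all the Hamiltonians are Borel summable and that the Borel sums of the normalized ones tend to the conjectured operators, for every $\hbar$. The Hamiltonians without normalization have a limit as well. It differs from the conjectured one by a ratio of three Gamma functions.
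\end{abstract}


\maketitle

\section{Introduction}

Buryak and Rossi~\cite{BR16} attached to every cohomological field theory a family of commuting operators, whose coefficients are integrals over the double ramification (DR) cycles in $\oM_{g,n}$. For the total Chern class of the Hodge bundle, this family quantizes the hierarchy of the Intermediate Long Wave (ILW) equation. After the substitution $\eps=\sqrt\mu$, its Hamiltonians $\oG'_d$, $d\ge 0$, depend on $\alpha=i\hbar$ and on a formal variable~$\mu$ that plays the role of the depth. The classical ILW equation tends to the Benjamin--Ono (BO) equation as $\mu\to+\infty$, and a quantum BO hierarchy was found by Nazarov and Sklyanin~\cite{NS13}.

\medskip

In~\cite{BH26}, Buryak and Hernandez Rodriguez asked whether the operators $\oG'_d$ have a limit as $\mu\to+\infty$, and how it is related to the quantum BO hierarchy. The difficulty is that the genus expansion diverges. Already $\oG'_3$ contains the series
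\begin{equation}\label{eq:f12}
f_{1,2}(\mu)=\sum_{g\ge 2}\frac{|B_{2g-2}||B_{2g}|}{4g(2g-2)!}\mu^{2g-3}.
\end{equation}
They introduced linear combinations $\oG_d^\bullet$ of the operators $\oG'_d$ and made a conjecture in two parts. The first part says that the coefficients of $\oG^\bullet_d$ are rational in $\mu$ and $e^\mu$ and have a limit. The second part is a formula for this limit. They proved the conjecture for $d\le 3$ and for $\alpha=1$.

\medskip

We show that the limit can be taken in spite of the divergence. For all $d$ and $\alpha$, we prove the following.
\begin{enumerate}
\item The coefficients of $\oG'_d$ and $\oG^\bullet_d$ are Borel summable in every nonreal direction. Their two lateral Borel sums are analytic along the whole half-line $\mu>0$.

\smallskip

\item Both Borel sums of $\oG^\bullet_d$ tend to the operator predicted in~\cite{BH26}, at the rate $O(1/\mu)$.

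\smallskip

\item The Borel sums of the original Hamiltonians $\oG'_d$ also have limits, and we find them in closed form.
\end{enumerate}
Thus the limit formula of~\cite{BH26} holds exactly as stated there, once the series are summed. We make no claim that the coefficients are rational, or even convergent: Borel summability takes the place of that part of the conjecture. When a coefficient does converge, its Borel sum is its ordinary sum, so the cases treated in~\cite{BH26} are included.

\medskip

To prove this, we express $\oG'_d$ through operators that are rational in $e^\mu$. The coefficients in this expression are averages over lattice paths, continued analytically in the numbers of steps. The main work is to sum these averages and to bound their growth in $\mu$.

\medskip

Several ingredients come from earlier papers. The Bethe ansatz for the first Hamiltonian is due to~\cite{Lit13,FJMM15}, see also~\cite{AO17,Sch24}, and our Bethe vectors follow~\cite{FJMM15}. The operator $R$ of Section~\ref{section:Bethe} is a version of the $R$-matrix of~\cite{MO19}, and~\eqref{eq:evaluation} is an analogue of a formula from~\cite{AS24}. Proposition~\ref{proposition:eigenvalues} is modelled on the description of transfer matrices by $q$-characters~\cite{FJMM17}, and its proof uses a triangular twist in the manner of~\cite{GTW21}. The auxiliary modules are those of~\cite{FJMM02,BEG03}. Polynomial relations between Gromov--Witten descendents and rational series are familiar from the correspondence with stable pairs~\cite{PP14,OOP20}, which we do not use. Borel sums of series of the particular type~\eqref{eq:f12} were studied, for example, in~\cite{DK20,GHN22}.

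\section{The quantum ILW and BO hierarchies and the main theorem}

\subsection{Quantum ILW hierarchy}

Put $\alpha=i\hbar$ and $t=\alpha-1$. For $a>0$, let $p_{-a}=q_a$ and $p_a=\alpha a\frac{\pd}{\pd q_a}$, and let $p_0=0$. Normal ordering puts the derivatives on the right. We write $\Pol_n$ for the space of polynomials of degree $n$ in $q_1,q_2,\ldots$, where $\deg q_a=a$. With $\Lambda(\mu)=\sum_j\lambda_j\mu^j$, the Fourier modes of the Hamiltonian densities are $G'_{-1,b}=p_b$ and
\begin{equation}\label{eq:densities}
G'_{d,b}=\sum_{g,n}\frac{\alpha^g}{n!}\sum_{a_1+\ldots+a_n=b}\left(\int_{\oM_{g,n+1}}\DR_g(-b,a_1,\ldots,a_n)\Lambda\Big(\!-\frac\mu\alpha\Big)\Lambda(\mu)\psi_1^d\right)\no{p_{a_1}\cdots p_{a_n}}.
\end{equation}
The Hamiltonian $\oG'_d$ is the part of $G'_{d,0}$ with $n\ge 2$, and the parts with $n=0$ form the series $A(z)$ of~\cite{BH26}. The normalized Hamiltonians are obtained by dividing by $A$:
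$$
F(z):=1+\sum_{d\ge 0}G'_{d,0}z^{d+2}=A(z)+\sum_{d\ge 0}\oG'_dz^{d+2},\qquad \sum_{d\ge 0}\oG^\bullet_dz^d:=\frac{1}{A(z)}\sum_{d\ge 0}\oG'_dz^d.
$$
A \emph{coefficient} of one of these operators is the series from $\mbQ[[\mu]]$ that multiplies a monomial $\alpha^j\no{p_{a_1}\cdots p_{a_n}}$. We have $\oG'_0=\sum_{a>0}q_ap_a$ and $\oG'_1=H-t\mu^{-1}\oG'_0$, where
$$
H:=H_0+\frac t2\sum_{a>0}a\coth\frac{a\mu}{2}\,q_ap_a,\qquad H_0:=\frac12\sum_{a,b>0}(q_{a+b}p_ap_b+q_aq_bp_{a+b}).
$$

\medskip

We use the following results of~\cite{BR16}. The operators $\oG'_d$ commute. At each order in $\mu$, the integrals in~\eqref{eq:densities} are polynomials in $a_1,\ldots,a_n$. The string equation holds: the integral with indices $d+1$ and $(a_1,\ldots,a_n,0)$ equals the one with indices $d$ and $(a_1,\ldots,a_n)$. Finally, there is a recursion~\cite[Section~2.3]{BR16}. The power of $\mu$ in a term of $G'_{d,b}$ is $2g+n-d-2$, so the recursion takes the form
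\begin{equation}\label{eq:recursion}
\alpha b\,(\mu\pd_\mu+d+2)G'_{d+1,b}=[G'_{d,b},\oG'_1],\qquad d\ge -1.
\end{equation}

\subsection{Quantum BO hierarchy}

Let $I^{(1)},I^{(2)},\ldots$ be the Hamiltonians of Nazarov and Sklyanin. Let $J_\lambda=q_1^{|\lambda|}+\ldots$ be the Jack polynomials with parameter $\alpha$, written in the power sums $q_a$. For a box $\square=(i,j)$, put $c_\square=\alpha(j-1)-(i-1)$. The eigenvalue formula of~\cite[Section~6]{NS13} can be written as
\begin{equation}\label{eq:NS}
\Big(u-\sum_{k\ge 1}I^{(k)}u^{-k}\Big)J_\lambda=u\prod_{\square\in\lambda}\frac{(u-c_\square-\alpha)(u-c_\square+1)}{(u-c_\square)(u-c_\square-t)}\,J_\lambda.
\end{equation}
Define operators $\oG_d^\BO$ by
$$
u-\sum_{k\ge 1}I^{(k)}u^{-k}=u\exp\Big(-\sum_{d\ge 0}(d+1)!\,\oG^\BO_du^{-d-2}\Big).
$$
The second part of the conjecture in~\cite{BH26} says that $\oG^\bullet_d$ tends to $\oG^\BO_d$.

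\subsection{Borel summation}

Let $\Omega$ be the sector $-\frac\pi2<\arg\mu<\frac{3\pi}2$. A function $f$, holomorphic in $\Omega$ near $0$, has the \emph{Gevrey expansion} $h=\sum h_N\mu^N$ if on every closed subsector
$$
\Big|f(\mu)-\sum_{N<M}h_N\mu^N\Big|\le C^{M+1}M!\,|\mu|^M\quad\text{for all $M$ and small $\mu$}.
$$
By Watson's theorem (see~\cite{Bal00}), $f$ is then determined by $h$. Moreover, the Borel transform $\widehat h(\nu)=\sum h_N\nu^N/N!$ extends to the upper half-plane, and $f=\mu^{-1}\int_0^{e^{i\vartheta}\infty}e^{-\nu/\mu}\widehat h(\nu)d\nu$ for $0<\vartheta<\pi$. We write $f=\mcS_+h$, and use the same symbol for its analytic continuation. For $h$ with real coefficients, the Borel sum in the directions $-\pi<\vartheta<0$ is $\mcS_-h(\mu)=\overline{\mcS_+h(\bar\mu)}$. The maps $\mcS_\pm$ are algebra homomorphisms, extend to Laurent series, and send a convergent series to its sum.

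\subsection{Main theorem}

Put
$$
\widehat\Gamma_\pm(z):=\frac{\Gamma\left(1\pm\frac{i\alpha z}{2\pi}\right)\Gamma\left(1\mp\frac{iz}{2\pi}\right)}{\Gamma\left(1\pm\frac{i(\alpha-1)z}{2\pi}\right)}=1-\frac{\alpha}{24}z^2\pm\frac{i\zeta(3)}{8\pi^3}\alpha(\alpha-1)z^3+\ldots.
$$

\begin{theorem}\label{theorem:main}{\ }
\begin{enumerate}
\item Let $h$ be a coefficient of $\oG'_d$, $\oG^\bullet_d$ or $A$. Then $\widehat h$ is holomorphic in the complement of $(-\infty,-4\pi^2]\cup[4\pi^2,\infty)$. The sums $\mcS_\pm h$ exist and extend meromorphically to the half-plane $\operatorname{Re}\mu>0$, without poles on the positive real axis.

\smallskip

\item Let $\mu\to\infty$ in a sector $|\arg\mu|\le\frac\pi2-\delta$, $\delta>0$. Then, coefficientwise,
$$
\mcS_\pm\oG^\bullet_d=\oG^\BO_d+O(1/\mu),\qquad d\ge 0.
$$

\item In the same sense, $\mcS_\pm A(z)=\widehat\Gamma_\pm(z)+O(1/\mu)$ and
$$
\sum_{d\ge 0}\mcS_\pm\oG'_d\,z^d=\widehat\Gamma_\pm(z)\sum_{d\ge 0}\oG^\BO_dz^d+O(1/\mu).
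$$
\end{enumerate}
\end{theorem}

\begin{remark}
The rate $O(1/\mu)$ is attained by $\oG^\bullet_1=\oG'_1$, and the constant $4\pi^2$ is attained by the series~\eqref{eq:f12}. The coefficient of $z^3$ in $A$ is $\alpha(\alpha-1)f_{1,2}$, so $\mcS_\pm f_{1,2}\to\pm\frac{i\zeta(3)}{8\pi^3}$. Hence the limit of $\oG'_3$ depends on the choice of the lateral sum, and the normalization of~\cite{BH26} removes this dependence for all $d$. For $\alpha=1$ we get $\widehat\Gamma_\pm=\frac{z}{2\sinh(z/2)}$, in agreement with~\cite[Section~3]{BH26}.
\end{remark}

\section{Bethe ansatz for the operator $H$}\label{section:Bethe}

\subsection{The Calogero--Sutherland system}

Let $e_j$ be the elementary symmetric polynomials and $s_a$, $a\in\mbZ$, the power sums in variables $w_1,\ldots,w_N$. Put
$$
\sfh:=\frac\alpha2\sum_i(w_i\pd_{w_i})^2+\frac t\alpha\sum_{i<j}\frac{w_iw_j}{(w_i-w_j)^2},\qquad \sfl_a:=\frac{[\sfh,s_a]}{a}=\alpha\sum_iw_i^a\Big(w_i\pd_{w_i}+\frac a2\Big).
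$$
Then $[\sfl_a,s_b]=\alpha b\,s_{a+b}$ and $[\sfl_a,\sfl_b]=\alpha(b-a)\sfl_{a+b}$.

\medskip

For generic $y\in\mbC^N$, the operator $\sfh$ has a unique eigenfunction $\Phi_y=w^{y/\alpha}(1+\ldots)$, where the dots denote a power series in the ratios $w_{i+1}/w_i$. Its eigenvalue is $\sum y_i^2/2\alpha$. Denoting by $\one_I$ the indicator vector of a set $I$, we have
\begin{equation}\label{eq:Pieri}
e_j\Phi_y=\sum_{|I|=j}\ \prod_{i\in I,\ l\notin I,\ l<i}\varphi(y_i-y_l)\ \Phi_{y+\alpha\one_I},\qquad\varphi(y):=\frac{(y+1)(y+t)}{y(y+\alpha)}.
\end{equation}
Indeed, for $\alpha>0$ and $y_i=\alpha\lambda_i-i+\mathrm{const}$, the function $\Phi_y$ is the monic Jack polynomial in $w$ times a factor independent of $\lambda$. In that case~\eqref{eq:Pieri} is the Pieri rule~\cite[VI.6]{Mac95}, and all the coefficients are rational in $y$ and $\alpha$. From now on, symmetric Laurent polynomials are viewed as difference operators in~$y$.

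\medskip

Write $s_1=\sum\sfa_i$, where $\sfa_i$ shifts $y_i$, and put $x_i=y_i+\alpha/2$. Applied to $\Phi_y$, the operator $\sfa_i$ increases the eigenvalue of $\sfh$ by $x_i$. By~\eqref{eq:Pieri}, for $i\ne j$,
\begin{equation}\label{eq:exchange}
\sfa_j\sfa_i\Phi_y=\frac{P_+(x_i-x_j)}{P_-(x_i-x_j)}\,\sfa_i\sfa_j\Phi_y,\qquad P_\pm(x):=(x\mp\alpha)(x\pm 1)(x\pm t).
\end{equation}
Let $\sfb$ be an operator, diagonal in the basis $\Phi_y$, whose eigenvalues satisfy
\begin{equation}\label{eq:b}
\frac{\sfb(y+\alpha\one_i)}{\sfb(y)}=\frac{x_i-t/2}{x_i+t/2}.
\end{equation}
Put $\delta_aX=s_aX-Xs_a$ and $\sigma_aX=s_aX+Xs_a$.

\begin{lemma}\label{lemma:loop}
For $a\ne 0$ we have $\displaystyle[\sfl_a,\sfb]=\frac{ta}2\sigma_a\sfb+\frac{\sgn a}2\sum_{i+j=a,\ ij>0}\delta_i\delta_j\sfb$.
\end{lemma}
\begin{proof}
The case $a=1$ is~\eqref{eq:b}. For $a=2$ we use $\alpha s_2=[\sfl_1,s_1]$ and compare matrix elements. For the shift of $y$ by $2\alpha\one_i$, let $\sfb_0,\sfb_1,\sfb_2$ be the successive values of $\sfb$. The claim reads
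$$
(x_i+\tfrac\alpha2)(\sfb_0-\sfb_2)=t(\sfb_0+\sfb_2)+\tfrac12(\sfb_0-2\sfb_1+\sfb_2),
$$
which is the sum of two instances of the case $a=1$. For the shift by $\alpha\one_{\{i,j\}}$, put $x=x_i-x_j$. Up to a common factor, the matrix elements of $\sfa_j\sfa_i$, $\sfa_i\sfa_j$, $s_2$ are $P_+(x)$, $P_-(x)$, $2tx$. After multiplication by $(x_i+\frac t2)(x_j+\frac t2)$, the claim becomes the identity
$$
t^2x(x^2-t^2)=\tfrac t2\big((t-x)P_+(x)+(t+x)P_-(x)\big).
$$

For $a>0$, the operators $\mathcal L_a=\ad\sfl_a-\frac{ta}2\sigma_a-\frac12\sum\delta_i\delta_j$ satisfy $[\mathcal L_1,\mathcal L_a]=\alpha(a-1)\mathcal L_{a+1}$. This gives all $a>0$. To get $a<0$, take adjoints for the scalar product on the torus, for which the Jack polynomials are orthogonal and $s_a^*=s_{-a}$~\cite[VI.10]{Mac95}, and extend by rationality.
\end{proof}

\subsection{The operator $R$}

Let
$$
\sfE:=\exp\sum_{a\ne 0}\frac{p_{-a}s_a}{\alpha a},\qquad R:=\no{\sfE\,\sfb\,\sfE^{-1}}.
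$$
Then $[p_a,R]=\delta_aR$ for all $a$.

\begin{lemma}\label{lemma:R}
We have
\begin{equation}\label{eq:intertwining}
[H_0-\alpha\sfh,R]=-\frac t2\sum_{a\ne 0}a\,\no{p_{-a}\,\sigma_aR}.
\end{equation}
If a linear functional $\ell$ satisfies $\ell(s_aX)=e^{a\mu}\ell(Xs_a)$, then $[H,\ell(R)]=\alpha\,\ell([\sfh,R])$.
\end{lemma}
\begin{proof}
Normal ordering gives the first of the following formulas. The expansion of $\sfE^{-1}\sfh\sfE$, which stops at the double commutator, gives the second:
\begin{align*}
[H_0,R]&=\frac12\sum_{i,j}\no{p_{-i}p_{-j}\delta_{i+j}R}+\frac12\sum_{ij>0}\sgn(i)\,\no{p_{-i-j}\delta_i\delta_jR},\\
\alpha[\sfh,R]&=\frac12\sum_{i,j}\no{p_{-i}p_{-j}\delta_{i+j}R}+\sum_a\no{p_{-a}\sfE[\sfl_a,\sfb]\sfE^{-1}}.
\end{align*}
So~\eqref{eq:intertwining} follows from Lemma~\ref{lemma:loop}. For the last claim, apply $\ell$ to~\eqref{eq:intertwining} and use that $\ell(\sigma_aR)=\coth(a\mu/2)\,[p_a,\ell(R)]$.
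\end{proof}

\subsection{Bethe vectors}

Take $N=n$. Let $V$ be the subquotient spanned by the vectors $\Phi_I:=\Phi_{y+\alpha\one_I}$, $I\subset\{1,\ldots,n\}$, and normalize $\sfb$ by $\sfb\Phi_\emptyset=\Phi_\emptyset$. On $V$ we have $\sfa_i^2=0$, and the $\sfa_i$ commute up to the constants in~\eqref{eq:exchange}. They are defined as soon as $x_i-x_j\ne 0,\pm\alpha$. Let $\mcZ$ be the algebra that they generate. It contains $\sfl_1=\sum x_i\sfa_i$, and hence all $s_a$ with $a>0$.

\medskip

A \emph{Bethe solution} is a tuple $(x_1,\ldots,x_n)$ with $x_i\ne\pm t/2$ and $x_i-x_j\ne 0,\pm\alpha,\pm 1,\pm t$ for $i\ne j$, such that
\begin{equation}\label{eq:Bethe}
e^\mu\,\frac{x_i-t/2}{x_i+t/2}\prod_{j\ne i}\frac{P_+(x_i-x_j)}{P_-(x_i-x_j)}=1,\qquad 1\le i\le n.
\end{equation}
Let $\ell(X)$ be the coefficient of $\Phi_{\{1,\ldots,n\}}$ in $X\Phi_\emptyset$. By~\eqref{eq:exchange} and~\eqref{eq:b}, equations~\eqref{eq:Bethe} say that $\ell(\sfa_iX)=e^\mu\ell(X\sfa_i)$ for $X\in\mcZ\sfb$. Let $|0\rangle=1\in\Pol_0$, and let $\sfE_+$ be the part of $\sfE$ with $a>0$. The \emph{Bethe vector} is
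$$
\psi(q_1,q_2,\ldots):=\ell(R|0\rangle)=\ell(\sfE_+\sfb\sfE_+^{-1})=\ell\Big(\exp\Big(\sum_{a>0}\frac{(1-e^{-a\mu})q_as_a}{\alpha a}\Big)\sfb\Big)\in\Pol_n.
$$

\begin{lemma}\label{lemma:Bethe vector}
For generic $\mu$, the vector $\psi$ is a nonzero eigenvector of $H$, and
\begin{equation}\label{eq:evaluation}
\psi\big|_{q_a=\frac t2\coth\frac{a\mu}2-u}=\psi(1,0,0,\ldots)\prod_{i=1}^n(x_i-u).
\end{equation}
\end{lemma}
\begin{proof}
We have $\psi\ne 0$, because $\ell(e_n\sfb)=1$. Lemma~\ref{lemma:R}, applied to $|0\rangle$, involves only the operators $s_a$ with $a>0$ and gives $H\psi=\alpha(\sum x_i)\psi$.

Put $\sfV_\beta=\exp((\sfl_1+\beta s_1)/\alpha)$. From $e^{w^2\pd_w+\kappa w}=(1-w)^{-\kappa}e^{w^2\pd_w}$ we get $\sfV_\beta\sfV_{\beta'}^{-1}=\exp((\beta-\beta')\Sigma)$, where $\Sigma=\sum_{a>0}s_a/\alpha a$. The case $a=1$ of Lemma~\ref{lemma:loop} gives $\sfV_{-t/2}\sfb=\sfb\sfV_{t/2}$. Hence
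$$
\sfV_{-u}\sfb\sfV_{-u}^{-1}=e^{(t/2-u)\Sigma}\,\sfb\,e^{(t/2+u)\Sigma}.
$$
Apply $\ell$. On the right we get the left-hand side of~\eqref{eq:evaluation}, by moving the last factor to the front. On the left we get the right-hand side of~\eqref{eq:evaluation}, since $\sfl_1-us_1=\sum(x_i-u)\sfa_i$.
\end{proof}

\subsection{The operators $K_d$}

We need three known results, over the field $\mbQ(\alpha)$.
\begin{itemize}
\item[(a)] The operator $H$ has simple spectrum on $\Pol_n$, with eigenvectors $\psi_\lambda=J_\lambda+O(e^{-\mu})$ that are power series in $e^{-\mu}$. Indeed, by~\cite[Theorem~1, Corollary~1]{OP10}, up to a factor and a scalar summand, $H$ is the quantum multiplication by the divisor on the Hilbert scheme of $n$ points in $\mbC^2$, with $(t_1,t_2,q)=(\alpha,-1,-e^{-\mu})$. The divisor generates the quantum ring. At $q=0$ this ring is semisimple, and its idempotents are proportional to the $J_\lambda$.

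\smallskip

\item[(b)] For each partition $\lambda$ of $n$, there is a Bethe solution $x_\square=c_\square+t/2+O(e^{-\mu})$, $\square\in\lambda$, in power series in $e^{-\mu}$~\cite[Section~1.2]{Sch24}. The variables there are $Y_i=t/2-x_i$ and $p=-e^{-\mu}$.

\smallskip

\item[(c)] $J_\lambda|_{q_a=X}=\prod_{\square\in\lambda}(X+c_\square)$~\cite[VI.10]{Mac95}.
\end{itemize}

Let $Q(u)$ be the operator on $\Pol_n$ that multiplies every eigenvector $\psi$ of $H$ by
$$
\psi\big|_{q_a=\frac t2\coth\frac{a\mu}2-u}\Big/\psi(1,0,\ldots).
$$
The denominator is nonzero by~(a). This operator is the unique solution of a linear system with coefficients in $\mbQ(\alpha,e^\mu)[u]$, so it is a polynomial in $u$ with coefficients defined over $\mbQ(\alpha,e^\mu)$. By~(b) and Lemma~\ref{lemma:Bethe vector}, the Bethe vectors form a basis of $\Pol_n$, in which $Q(u)$ has the eigenvalues $\prod(x_i-u)$. In particular, the $x_i$ are algebraic functions. So the same is true for all but finitely many complex values of $\alpha$ and generic $\mu$.

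\medskip

Define commuting operators $K_d$ by
$$
Y(u):=u\,\frac{Q(u+\frac{\alpha+1}2)Q(u-\frac{\alpha+1}2)}{Q(u+\frac t2)Q(u-\frac t2)}=u\exp\Big(-\sum_{d\ge 0}(d+1)!\,K_du^{-d-2}\Big).
$$
We put $K(z):=1+\sum K_dz^{d+2}$ and $g(\xi):=\sum(d+1)!\,K_dz^{d+2}\xi^{-d-2}$, so that $zY(\xi/z)=\xi e^{-g(\xi)}$. From now on, we use the variables
\begin{equation}\label{eq:variables}
c=z/\mu,\qquad k=c\alpha,\qquad r=-c,\qquad m=k+r=ct.
\end{equation}

\begin{lemma}\label{lemma:K}
On $\Pol_n$, the entries of $K_d$ belong to $\mbQ(\alpha,e^\mu)$, and $K_d=\oG_d^\BO+O(e^{-\mu})$. For fixed $c$, we have $g=\sum_{N\ge 1}\mu^Ng_N$, where the entries of $g_N$ belong to $\mbQ(\alpha)[c,(\xi-m)^{-1}]$.
\end{lemma}
\begin{proof}
The first claim follows from (a), (c) and~\eqref{eq:NS}.

At $\mu=0$, after the rescaling $q_a\mapsto\sqrt\alpha\,q_a$, the operators $\oG'_d$ are proportional to those with $\alpha=1$. These are diagonal in the Schur basis and have simple joint spectrum~\cite[Section~3]{BH26}. Hence $H$ has an eigenbasis that is regular at $\mu=0$ and reduces there to the rescaled Schur functions. In particular, $\psi(1,0,\ldots)\ne 0$ at $\mu=0$ for its elements. Since $z\frac t2\coth\frac{a\mu}2=\frac ma+O(\mu)$, we get
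\begin{equation}\label{eq:Q at zero}
z^nQ(\xi/z)=(m-\xi)^n+O(\mu),
\end{equation}
with coefficients polynomial in $\xi$ and $c$. This gives the second claim.
\end{proof}

\section{The operators $\oG'_d$ and lattice paths}

In this section, $k$ and $r$ are coprime positive integers. Thus $\alpha=-k/r$ and $c=-r$.

\subsection{Cylindric modules}

Take $N=k$ and $y_i=\alpha\lambda_i-i+u$, where $\lambda\in\mbZ^k$ and $u$ is a variable. No denominator in~\eqref{eq:Pieri} vanishes, since $k$ and $r$ are coprime. Since $\varphi(-1)=0$, the span of the $\Phi_y$ with $\lambda_1\ge\ldots\ge\lambda_k$ is invariant. Since $\varphi(-t)=0$, so is its subspace spanned by the vectors with $\lambda_1-\lambda_k>r$. Let $W$ be the quotient. Its basis is labelled by the $\lambda$ with
$$
\lambda_1\ge\ldots\ge\lambda_k\ge\lambda_{k+1}:=\lambda_1-r.
$$

To such $\lambda$ we attach a closed path. For $i=1,\ldots,k$, it steps from $y_i+\frac12$ to $y_i-\frac12$ and then makes $\lambda_i-\lambda_{i+1}$ steps equal to $-\alpha$. The path has $m$ vertices $v$. Increasing $\lambda_i$ by one replaces the vertex $x_i-t/2$ by $x_i+t/2$, so we can take $\sfb=\prod_vv^{-1}$.

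Put $\sfd=\sum y_i/\alpha$. The increments of $v^2$ along the path sum to zero, so the midpoints of the steps $-\alpha$ sum to $-\sfd$. Therefore $\sum v=t\sfd$, and the mean of the vertices is $\sfd/c$.

\medskip

Call a matrix $X$ on $W$, with finite rows and columns and with entries rational in $u$, \emph{covariant} if $X_{\lambda+\one,\rho+\one}(u)=X_{\lambda\rho}(u+\alpha)$, where $\one=(1,\ldots,1)$. The operators $s_a,\sfh,\sfb,\sfd$ are covariant. Put
$$
\Tr X:=\sum_{\lambda\bmod\one}\Res\,e^{\mu\sfd}X_{\lambda\lambda}\,du,\qquad\tr X:=\frac{\Tr X}{\Tr(\sfd/c)^{-m}},
$$
where $\Res$ is the sum of all finite residues. The denominator is a nonzero multiple of $\mu^{m-1}$. If $X$ raises $\sfd$ by $a$, then $\Tr(XX')=e^{a\mu}\Tr(X'X)$.

\begin{lemma}\label{lemma:tau}
There is a symmetric Laurent polynomial $\tau$ of degree one such that the following holds on $W$. We have $\tau^k=e_k$. The operator $\tau^as_{-a}-k$ is nilpotent and polynomial in $a\in\mbZ$. Finally, $[\sfh,\tau^b]=\frac bc(\sfd-\frac b2)\tau^b$.
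\end{lemma}
\begin{proof}
Let $\mathcal I$ be the annihilator of $W$ in the ring of symmetric Laurent polynomials. As $W$ is finitely generated over $\mbC[e_k^{\pm1}]$, the zero set of $\mathcal I$ has dimension at most one. It is invariant under all the vector fields $\sum w_i^{a+1}\pd_{w_i}$, since $\sfl_a$ acts on $W$. At a point with two different coordinates, these fields span a space of dimension at least two. So the zero set lies in the diagonal, and all $w_i/w_j$ are unipotent modulo $\mathcal I$.

We can therefore put $\tau=\frac{s_1}k\big(e_k(k/s_1)^k\big)^{1/k}$, using the binomial series. Then $\tau^as_{-a}=\sum_i(\tau/w_i)^a$ has the stated properties. Since $\sfh$ has order two, $\tau^b\sfh\tau^{-b}$ is a polynomial in $b$. When $k$ divides $b$, it equals $\sum(y_i-\alpha b/k)^2/2\alpha$. This gives the last formula.
\end{proof}

\subsection{The Hamiltonians as a trace}

\begin{proposition}\label{proposition:trace}
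We have $F(c\mu)=\tr R$.
\end{proposition}
\begin{proof}
Put $F_b=\sum_{d\ge -1}G'_{d,b}(c\mu)^{d+2}$ and $\widetilde F_b=e^{-b\mu/2}\tr(\tau^bR)$. By~\eqref{eq:recursion},
\begin{equation}\label{eq:ODE}
\alpha b\,(\mu\pd_\mu-1)F_b=c\mu\,[F_b,\oG'_1].
\end{equation}
Lemmas~\ref{lemma:R} and~\ref{lemma:tau} give $[\Tr(\tau^bR),H]=\frac{\alpha b}c(\pd_\mu-\frac b2)\Tr(\tau^bR)$. Hence
$$
\alpha b\,(\mu\pd_\mu+m-1)\widetilde F_b=c\mu\,[\widetilde F_b,H].
$$
Since $[\widetilde F_b,\oG'_0]=\alpha b\widetilde F_b$, this means that $\widetilde F_b$ also satisfies~\eqref{eq:ODE}. By the cyclic property of the trace,
\begin{equation}\label{eq:symbol}
\widetilde F_b=\sum_{n\ge 0}\frac1{n!}\sum_{a_1+\ldots+a_n=b}\ \prod_{j=1}^n\frac{2\sinh(a_j\mu/2)}{\alpha a_j}\ \tr\Big(\prod_{j=1}^n(\tau^{a_j}s_{-a_j})\,\sfb\Big)\no{p_{a_1}\cdots p_{a_n}}.
\end{equation}
Here $\sfb=(\sfd/c)^{-m}(1+O(u^{-2}))$. So, by Lemma~\ref{lemma:tau}, the trace in~\eqref{eq:symbol} is $k^n+O(\mu)$, and at each order in $\mu$ it is a polynomial in the $a_j$.

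For $b\ne 0$, both $F_b$ and $\widetilde F_b$ thus equal $c\mu p_b+O(\mu^2)$, and~\eqref{eq:ODE} implies that they coincide. By polynomiality, their coefficients with $n\ge 1$ then agree for all values of $a_1,\ldots,a_n$, including those with zero sum. It remains to compare the constant terms. For $n=1$ and $a_1=0$, the coefficient in~\eqref{eq:symbol} is $c\mu\tr\sfb$. On the other side it is $c\mu A(c\mu)$, by the string equation. So $\tr\sfb=A(c\mu)$.
\end{proof}

\subsection{Eigenvalues}

Let $\mbE$ denote the average over all words $(\epsilon_1,\ldots,\epsilon_m)\in\{0,1\}^m$ with $k$ ones. Put
$$
\eta_v=\sum_{s\le v}(m\epsilon_s-k),\quad 0\le v<m,\qquad\bar\eta=\frac1m\sum_v\eta_v.
$$
So $\eta$ is a closed path with $k$ steps $r$ and $r$ steps $-k$. For a function $f(\xi)$ that is regular at infinity, put $\langle f\rangle:=(m-1)!\,\Res e^\xi\xi^{-m}f\,d\xi$, the residue being taken along a large circle. Then
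\begin{equation}\label{eq:bracket}
\langle\xi^{-j}\rangle=\frac1{m(m+1)\cdots(m+j-1)}.
\end{equation}

\begin{proposition}\label{proposition:eigenvalues}
Fix $n$. If $k/r$ is outside a finite set, then on $\Pol_n$
$$
F(c\mu)=\langle\Xi\rangle,\qquad\Xi:=\mbE\bigg[e^{\mu\bar\eta}\prod_{v=0}^{m-1}\frac{\xi\,e^{g(\xi+\mu\eta_v)}}{\xi+\mu\eta_v}\bigg].
$$
\end{proposition}
\begin{proof}
Let $\mu$ be generic, and let $\psi$ be a Bethe vector. We mark objects related to $V$ by one prime and those related to $W$ by two primes. Let $\langle0|$ be the evaluation at $q=0$, and put $\sfM=\langle0|R''R'|0\rangle$, an operator on $W\otimes V$. Since $[p_a,R''R']=(\delta_a''+\delta_a')R''R'$, we have
\begin{equation}\label{eq:T psi}
(\Tr R'')\psi=(\Tr\otimes\ell)\big(\sfE_+\sfM\sfE_+^{-1}\big),
\end{equation}
where $\sfE_+$ is built from $s_a=s_a''+s_a'$.

Apply~\eqref{eq:intertwining} to both factors in $\sfM$. We get
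$$
\alpha[\sfh''+\sfh',\sfM]=-\frac t2\sum_{a>0}a(\sigma''_{-a}\delta'_a+\delta''_{-a}\sigma'_a)\sfM=-t\sum_{a>0}a\,[s''_{-a}s'_a,\sfM].
$$
So $\sfM$ commutes with $\sfh=\sfh''+\sfh'+\frac t\alpha\sum_{a>0}as''_{-a}s'_a$. This is the operator $\sfh$ in $k+n$ variables, expanded in the region $|w'|\ll|w''|$.

There is a unique operator $J=1+\sum_{j\ge 1}J_j$ with $\sfh J=J(\sfh''+\sfh')$, where $J_j$ raises the degree in $V$ by $j$ and lowers it in $W$ by $j$. Indeed, on the component $\prod_{i\in I}\sfa_i\otimes X_{\rho\lambda}$, the commutator with $\sfh''+\sfh'$ is the multiplication by $-|I|u+\mathrm{const}$, so $J_j$ is found recursively. The recursion also shows that $J\in\{\text{covariant matrices}\}\otimes\mcZ$. Since $J$ has total degree zero, the functional $\Tr\otimes\ell$ is invariant under conjugation by $J$.

The operator $J^{-1}\sfM J$ is triangular and commutes with $\sfh''+\sfh'$. So it equals its diagonal part $\sfb''\sfb'$. Next, for generic $y''$ and $y'$, the solution of the same recursion sends $\Phi_{y''}\Phi_{y'}$ to $\Phi_{(y'',y')}$. Therefore $J^{-1}e_j(w'',w')J$ is given by~\eqref{eq:Pieri} in $k+n$ variables. No denominator vanishes under our specialization, so this also holds on $W\otimes V$.

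In particular, the operators $J^{-1}s_aJ$ with $a>0$ never decrease $\lambda$. Their diagonal block at $\lambda$ is obtained from $s'_a$ by the substitution $\sfa_i\mapsto\rho_i\sfa_i$, where $\rho_i=\prod_j\varphi(y_i'-y_j'')$. Hence~\eqref{eq:T psi} equals $\Tr\big(\sfb''\prod_i\rho_i\big)\psi$.

Put $\chi(v)=\frac{v-x_i-1/2}{v-x_i+1/2}$. Then
$$
\prod_v\frac{(v-x_i)^2-t^2/4}{(v-x_i)^2-(\alpha+1)^2/4}=\prod_v\frac{\chi(v+\alpha/2)}{\chi(v-\alpha/2)}=\prod_j\frac{\chi(y''_j+t/2)}{\chi(y''_j-t/2)}=\rho_i,
$$
because the second product telescopes along the steps $-\alpha$. So $\sfb''\prod_i\rho_i$ is the eigenvalue of $\prod_vY(v)^{-1}$ on $\psi$.

The Bethe vectors form a basis, so $\tr R=\tr\prod_vY(v)^{-1}$. The classes $\lambda\bmod\one$ run $k$ times through the words up to rotation, and each of these has $m$ different rotations. Substitute $zv=\xi+\mu\eta_j$ for the $j$-th vertex. Then $\mu\sfd=\xi+\mu\bar\eta$, and we get $\tr R=\langle\Xi\rangle$. By~\eqref{eq:Q at zero}, the circle can be chosen independent of small $\mu$, so this is also an equality of Taylor series. Proposition~\ref{proposition:trace} completes the proof.
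\end{proof}

\section{Borel summation of the lattice path averages}

Let $\mcB$ be the algebra of Laurent series $h=\sum h_N\mu^N$ such that
\begin{itemize}
\item[(i)] $\limsup(|h_N|/N!)^{1/N}\le 1/4\pi^2$;
\item[(ii)] $\mcS_+h$ exists, is holomorphic in the whole sector $\Omega$, and is bounded at infinity on every closed subsector.
\end{itemize}
Note that $\mu^{-1}\in\mcB$. We call a series from $\mbC[[k,r,\mu]]$ \emph{tame} if the coefficient of $k^ar^b$ belongs to $\mu^{a+b}\mcB$ for all $a,b$. After the substitution~\eqref{eq:variables}, a tame series lies in $\mcB[\alpha][[z]]$.

\subsection{A summation lemma}

Put $\kappa_p(w)=\log(1-p+pe^w)$. For $a\ge 1$ and $j,j'\ge 0$, consider the germ at $0\in\mbC^a$
$$
\Psi_{j,j'}(w):=\int_0^1(\log p)^j(\log(1-p))^{j'}\Big(\prod_{i=1}^a\kappa_p(w_i)-p\prod_{i=1}^aw_i\Big)\frac{dp}{p(1-p)}.
$$
For nonempty $I\subset\{1,\ldots,a\}$, put $\omega_I=\sum_{i\in I}\omega_i$. We call a function $\mcE(\omega_1,\ldots,\omega_a)$ \emph{admissible} if it is holomorphic at $0$ and $\mcE\prod_i\sinh(\omega_i/2)$ is a polynomial in the $\omega_i$ and the $(e^{\omega_I}-1)^{-1}$.

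\begin{lemma}\label{lemma:summation}
If $\mcE$ is admissible, then the formal series $h=\mcE(\mu\pd_w)\Psi_{j,j'}|_{w=0}$ belongs to $\mu^{e}\mcB$, where $e=a+j+j'+1$.
\end{lemma}
\begin{proof}
\emph{The function $\Psi=\Psi_{j,j'}$}. Put $p=p(\theta)=1/(1+e^{-\theta})$. Then $\frac{dp}{p(1-p)}=d\theta$ and $\kappa_p(w)=\int_\theta^{\theta+w}p(\theta')d\theta'$. The poles of $p(\theta)$ are the odd multiples of $\pi i$.

Let $w=\beta x$, where $x\in\mbR^a$, $|x|=1$ and $\operatorname{Re}\beta\ne 0$. Rotating the contour to the line $\theta\in\beta\mbR$, we continue $\Psi(\beta x)$ to all such $\beta$. On this line, $p$ is bounded and tends exponentially to $0$ and $1$. The logarithms are $O(1+|\theta|)$. The bracket is $O(|\beta|^a)$ and decays exponentially for $|\theta|>|\beta|$. Hence
\begin{equation}\label{eq:growth}
|\Psi(\beta x)|\le C(1+|\beta|)^e
\end{equation}
on closed sectors avoiding the imaginary axis, uniformly in $x$. Together with holomorphicity in a fixed disc, this bounds the $M$-th Taylor remainder in $\beta$ by $C^{M+1}|\beta|^M$ on these sectors, for all $M\ge e$.

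\medskip

\emph{The function $\mcE$}. Being holomorphic at $0$, it has no poles along the hyperplanes $\omega_I=0$. Its other poles are at $\omega_I\in2\pi i\mbZ\setminus\{0\}$. So for $\operatorname{Re}\sigma>0$ it is holomorphic in a tube around $\sigma\mbR^a$. It decays exponentially there. Indeed, this is clear after multiplication by a power of $\prod_I\omega_I$, which can then be removed by the maximum principle. Therefore
$$
\widehat\mcE_\sigma(x):=(2\pi)^{-a}\int_{\mbR^a}\mcE(\sigma\omega)e^{-i\omega\cdot x}d\omega
$$
is holomorphic in $\sigma$ and decays exponentially in $x\in\mbR^a$, locally uniformly in $\sigma$. For small $\omega$ we have $\mcE(\omega)=\int\widehat\mcE_\sigma(x)e^{i\omega\cdot x/\sigma}dx$.

\medskip

\emph{Property} (ii). For $\operatorname{Re}\sigma>0$ and $\operatorname{Im}(\mu/\sigma)>0$, put
$$
f(\mu):=\int_{\mbR^a}\widehat\mcE_\sigma(x)\,\Psi(i\mu x/\sigma)\,dx.
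$$
The integral is holomorphic in $(\mu,\sigma)$ and does not change when $\sigma$ is multiplied by a positive number. So it is independent of $\sigma$ and defines a holomorphic function on $\Omega$. By~\eqref{eq:growth}, it is $O(|\mu|^e)$ at infinity. Integrating the Taylor expansion of $\Psi$ and the bound for its remainder, we see that $f$ has the Gevrey expansion $h$.

\medskip

\emph{Property} (i). Take $\sigma=1$ and $\rho<2\pi$. Let $x_+$ and $x_-$ be the largest and the smallest of the numbers $0,x_1,\ldots,x_a$, and put $\|x\|=x_+-x_-$. In the definition of $\widehat\mcE_1$, shift by $-i\rho$ one variable $\omega_i$ with $x_i=x_+$, and by $i\rho$ one variable with $x_i=x_-$, omitting a shift if $x_\pm=0$. All $|\operatorname{Im}\omega_I|$ remain at most $\rho$, so $|\widehat\mcE_1(x)|\le Ce^{-\rho\|x\|}$. Next, shifting $\theta$ by $-\beta(x_++x_-)/2$, we see that $\Psi(\beta x)$ is holomorphic and uniformly bounded for $|\beta|\,\|x\|\le\rho$. Hence
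$$
|h_N|\le C\int e^{-\rho\|x\|}(\|x\|/\rho)^Ndx\le C'(N+a)!\,\rho^{-2N}.\qedhere
$$
\end{proof}

\subsection{The averages}

For $\bj=(j_1,\ldots,j_l)\in\mbZ^l_{\ge 0}$, $l\ge 0$, put
$$
M_\bj:=\mbE\bigg[e^{\mu\bar\eta}\prod_{i=1}^l\frac1m\sum_{v=0}^{m-1}(\mu\eta_v)^{j_i}\bigg].
$$

\begin{proposition}\label{proposition:tame}
For $m>N$, the coefficient of $\mu^N$ in $M_\bj$ is given by a rational function of $(k,r)$ that is regular at the origin. The resulting series $M_\bj\in\mbQ[[k,r,\mu]]$ is tame. The order of $m^lM_\bj$ in $(k,r)$ is at least $\max(l,\sum j_i)$.
\end{proposition}
\begin{proof}
Up to a constant factor, $m^lM_\bj$ is the coefficient of $\prod\gamma_i^{j_i}$ in
$$
Z=\sum_{0\le v_1,\ldots,v_l<m}\mbE\exp\Big(\mu\bar\eta+\mu\sum_i\gamma_i\eta_{v_i}\Big).
$$
We have $\bar\eta=\frac{km}2-\sum\epsilon_s(s-\frac12)$. So the exponent is $k\mu\Delta+\mu\sum_s\epsilon_su_s$, where
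$$
\Delta=\frac m2-\sum_i\gamma_iv_i,\qquad u_s=\frac12-s+m\sum_{i:\,v_i\ge s}\gamma_i.
$$
The average of a product of $j$ different letters $\epsilon_s$ is
$$
\mbE_p\,p^j:=\frac{k(k-1)\cdots(k-j+1)}{m(m-1)\cdots(m-j+1)}.
$$
Therefore $\mbE\exp(\mu\sum\epsilon_su_s)=\mbE_p\exp\sum_s\kappa_p(\mu u_s)$, where at order $\mu^N$ only the powers $p^j$ with $j\le N$ occur. This gives
\begin{equation}\label{eq:Z}
Z=\sum_{a,b\ge 0}\frac{(k\mu)^b}{a!\,b!}\,\mcE_{a,b}(\mu\pd_w)\,\mbE_p\prod_{i=1}^a\kappa_p(w_i)\Big|_{w=0},\qquad\mcE_{a,b}(\omega):=\sum_{v_1,\ldots,v_l}\Delta^b\prod_{i=1}^a\sum_{s=1}^me^{\omega_iu_s}.
\end{equation}

\medskip

\emph{The factor $\mcE_{a,b}$}. Let $\gamma_i^>$ be the sum of the $\gamma_j$ such that $(v_j,j)>(v_i,i)$ in the lexicographic order. Summing geometric progressions, we get
\begin{equation}\label{eq:geometric}
2\sinh\frac\omega2\sum_se^{\omega u_s}=e^{m\omega\sum\gamma_i}-e^{-m\omega}-\sum_ie^{\omega(m\gamma_i^>-v_i)}\big(e^{m\omega\gamma_i}-1\big).
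\end{equation}
The Taylor coefficients of $\mcE_{a,b}$ in $\omega$ are therefore polynomials in $m$ and $\gamma$.

We claim that they are divisible by $m^{a+l}$. The right-hand side of~\eqref{eq:geometric} is divisible by $m$. Expand it in powers of $m\gamma_i^>$, and write $\gamma_i^>$ through the indicator functions of the inequalities between the $v_j$. A term of $\mcE_{a,b}$ that contains $e$ such indicators carries the factor $m^{a+e}$. For this term, the sum over $v_1,\ldots,v_l$ splits into at least $l-e$ independent sums. Each of them is a polynomial in $m$ vanishing at $m=0$. This proves the claim.

Now fix the order of the $v_i$ and sum over them one after another. Each sum is a geometric progression with a polynomial weight. We find that $\mcE_{a,b}\prod\sinh(\omega_i/2)$ is a polynomial in $m$, $\gamma_j$, $(e^{\omega_I}-1)^{-1}$, $e^{-m\omega_i}$ and $e^{m\omega_i\gamma_j}$. After clearing the denominators $\omega_I$, its Taylor coefficients in $\omega$ are polynomial in $m$, so this expression agrees with the polynomial interpolation above. Hence every Taylor coefficient of $\mcE_{a,b}$ in $m$ and $\gamma$ is admissible.

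\medskip

\emph{The factor $\mbE_p$}. For negative $k$ and $r$, the functional $\mbE_p$ is the expectation for the Beta distribution with parameters $(-k,-r)$. Subtract $p\prod w_i$ from the integrand and expand in $k,r$. For $a\ge 1$ we get
\begin{equation}\label{eq:Beta}
m\,\mbE_p\prod_i\kappa_p(w_i)=k\prod_iw_i-kr\,\frac{\Gamma(1-m)}{\Gamma(1-k)\Gamma(1-r)}\sum_{j,j'\ge 0}\frac{(-k)^j(-r)^{j'}}{j!\,j'!}\Psi_{j,j'}(w).
\end{equation}

\medskip

Divide~\eqref{eq:Z} by $m^l$. The terms with $a=0$ are powers of $k\mu$ times polynomials in $m$ and~$\gamma$, so they are tame. For $a\ge 1$, we apply the operator $m^{a-1}(m^{-a-l}\mcE_{a,b})(\mu\pd_w)$ to~\eqref{eq:Beta}. The first summand of~\eqref{eq:Beta} gives $m^{a-1}k\mu^a$ times a series independent of $\mu$. The summand with $\Psi_{j,j'}$ has order at least $a+j+j'+1$ in $(k,r)$, so it is tame by Lemma~\ref{lemma:summation}. The term $(a,b)$ has order at least $a+b$, so only finitely many terms contribute in each degree. Thus $M_\bj$ is tame.

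Formula~\eqref{eq:Z} also shows that the coefficient of $\mu^N$ is rational, with denominator dividing $(m-1)\cdots(m-N+1)$. Finally, every $\gamma_i$ in~\eqref{eq:Z} comes with a factor $m$ or $k$. This gives the bound on the order.
\end{proof}

\begin{lemma}\label{lemma:Gamma}
After the substitution~\eqref{eq:variables}, we have $\mcS_+M_\emptyset=\widehat\Gamma_+(z)+O(1/\mu)$ as $\mu\to\infty$ in closed subsectors of $\Omega$.
\end{lemma}
\begin{proof}
The average $M_\emptyset$ is a Gaussian binomial coefficient, symmetrized and divided by $\binom mk$. Hence $\log M_\emptyset=T(m)-T(k)-T(r)$, where
$$
T(k)=\sum_{i=1}^kL(i\mu)=\sum_{j\ge 1}\beta_j(\mu)(k\mu)^j,\qquad L(w)=\log\frac{\sinh(w/2)}{w/2}=\sum_{n\ge 1}\log\Big(1+\frac{w^2}{4\pi^2n^2}\Big).
$$
The terms with $j=1$ cancel. By the Euler--Maclaurin formula,
$$
j!\,\beta_j=\frac{L^{(j-1)}(0)}\mu+\frac{L^{(j)}(0)}2+\sum_{n\ge 1}\frac{B_{2n}}{(2n)!}L^{(2n+j-1)}(0)\mu^{2n-1}.
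$$
For even $j$, only the middle term is nonzero. For odd $j\ge 3$, put $\mu=i\delta$. Then the last sum is the Gevrey expansion of
$$
2i\int_0^\infty\frac{L^{(j)}(w)\,dw}{\delta\,(e^{2\pi w/\delta}-1)},
$$
where the integral is taken along a ray on which $\operatorname{Re}w>0$ and $\operatorname{Re}(w/\delta)>0$. On this ray, $\delta^{-1}(e^{2\pi w/\delta}-1)^{-1}=(2\pi w)^{-1}+O(1/\delta)$ uniformly, and $L^{(j)}$ is integrable. So, up to $O(1/\mu)$, the expression above equals
$$
\frac i\pi\int_0^\infty L^{(j)}(w)\frac{dw}w=(j-1)!\,\zeta(j)\Big(\frac i{2\pi}\Big)^j.
$$
Here we used that $\int_0^\infty\pd_w^j\log(1+w^2)\frac{dw}w=-\pi i^{j+1}(j-1)!$ for odd $j$, by residues. For both parities we conclude that $\mcS_+\beta_j=-\frac{\zeta(j)}j(-\frac i{2\pi})^j+O(1/\mu)$. The limit is the coefficient of $w^j$ in $-\log\Gamma(1+\frac{iw}{2\pi})$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}

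\subsection{Interpolation}

We now treat $\alpha$ and $c$ as variables. Put $U_0=g$ and $U_j=\frac1{j!}\pd_\xi^j(g-\log\xi)$ for $j\ge 1$. Taylor expansion in the $\mu\eta_v$ gives
\begin{equation}\label{eq:Xi}
\Xi=\sum_{l\ge 0}\frac{m^l}{l!}\sum_{\bj\in\mbZ^l_{\ge 0}}M_\bj\,U_{j_1}\cdots U_{j_l}.
\end{equation}
Fix $n$. By Lemma~\ref{lemma:K} and Proposition~\ref{proposition:tame}, the coefficient $\Xi_N$ of $\mu^N$ in~\eqref{eq:Xi} is a matrix over the ring $\mathcal R=\mbQ(\alpha,c)[\xi^{-1},(\xi-m)^{-1}]$. Expansion in powers of $c$ embeds $\mathcal R$ in $\mbQ(\alpha)[\xi^{-1}]((c))$. On the latter ring, we define $\langle\cdot\rangle$ termwise by~\eqref{eq:bracket}.

\begin{lemma}\label{lemma:interpolation}
On $\Pol_n$, we have $F(c\mu)=\langle\Xi\rangle$ as formal series in $c$ and $\mu$.
\end{lemma}
\begin{proof}
Put $\nabla=\pd_\xi+1-m/\xi$. Both the formal functional $\langle\cdot\rangle$ and the residues with integer $m$ vanish on the image of $\nabla$. We have
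$$
\nabla\xi^{-j}=\xi^{-j}-(m+j)\xi^{-j-1},\qquad\nabla(\xi-m)^{-j}=\xi^{-1}(\xi-m)^{1-j}-j(\xi-m)^{-j-1}.
$$
So an entry of $\Xi_N$ can be written as $a+b(\xi-m)^{-1}+\nabla\rho$, with $a,b\in\mbQ(\alpha,c)$ and $\rho\in\mathcal R$.

Let $f\in\mbQ[\alpha,c]$ be the corresponding entry of the coefficient of $\mu^N$ in $F(c\mu)$. By Proposition~\ref{proposition:eigenvalues}, for a Zariski dense set of pairs of positive integers $(k,r)$, we have
$$
f=a+b\,\big\langle(\xi-m)^{-1}\big\rangle=a+b\,\frac{(m-1)!}{m^m}\sum_{j\ge m}\frac{m^j}{j!}.
$$
The last sum is irrational, because $e^m$ is. So $b=0$ and $f=a$ at these points, and hence identically.
\end{proof}

\subsection{Passing to the limit}

We substitute $c=z/\mu$ and expand in $z$. By Proposition~\ref{proposition:tame}, only finitely many terms of~\eqref{eq:Xi} contribute to each power of $z$.

Every $U_j$ is $O(1/\xi)$. For $j\ge 1$, the expression $m\langle\xi^{-j}\rangle$ is a power series in $m$ with constant term $\Res e^\xi\xi^{-j}d\xi$. So the terms with $l\ge 2$ in $\langle\Xi\rangle$ are divisible by $m$. For the terms with $l=1$, we have
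$$
\Res e^\xi U_0\,d\xi=K(z)-1,\qquad\Res e^\xi U_j\,d\xi=\frac{(-1)^j}{j!}K(z),\quad j\ge 1.
$$
Also $M_{(0)}=M_\emptyset$. Invariance of $\mbE$ under the rotations of words gives
$$
\sum_{j\ge 0}\frac{(-1)^j}{j!}M_{(j)}=\frac1m\sum_v\mbE\,e^{\mu(\bar\eta-\eta_v)}=M_\emptyset.
$$
Since $m=tz/\mu$, Lemma~\ref{lemma:interpolation} and Proposition~\ref{proposition:tame} now yield
\begin{equation}\label{eq:final}
A(z)+\sum_{d\ge 0}\oG'_dz^{d+2}=M_\emptyset\,K(z)+\frac{tz}\mu P(z).
\end{equation}
Here the coefficient of $z^j$ in $P$ is a polynomial in $\alpha,K_0,\ldots,K_{j-2}$, independent of $n$, with coefficients in $\mcB\cap\mbQ((\mu))$. For $n=0$, all $K_d$ vanish, and~\eqref{eq:final} becomes a formula for $A$.

\medskip

By~\eqref{eq:final}, $\oG'_d$ equals $K_d$ plus a polynomial in $\alpha,K_0,\ldots,K_{d-1}$. By induction, the entries of $K_d$ are polynomial in $\alpha$. So, by Lemma~\ref{lemma:K}, they belong to $\mbQ(e^\mu)[\alpha]$.

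These entries have no poles at $\mu_0>0$. To see this, take a generic $\alpha>0$. For $\mu>0$, the operator $H$ is self-adjoint for the positive definite scalar product in which $q_a^*=p_a$. The operator $K_d$ is diagonal in the eigenbasis of $H$, so its norm is bounded in terms of the Bethe solutions. Suppose that, along a sequence $\mu\to\mu_0$, the $x_i$ with $i\in I$ tend to infinity and the others stay bounded. The product of the equations~\eqref{eq:Bethe} over $i\in I$ then gives $e^{|I|\mu_0}=1$, so $I$ is empty.

\medskip

A coefficient of a normally ordered operator is a finite linear combination of its matrix entries on the spaces $\Pol_n$. Hence every coefficient of $\oG'_d$, $\oG^\bullet_d$ or $A$ is a finite sum of products $h_1h_2$, where $h_1\in\mcB$, and $h_2\in\mbQ(e^\mu)$ has no poles for $\mu>0$. This proves part~(1).

Now apply $\mcS_+$ to~\eqref{eq:final} and let $\mu\to\infty$. By Lemma~\ref{lemma:K}, $K_d=\oG^\BO_d+O(e^{-\mu})$. The series $\mcS_+P$ is coefficientwise bounded, and $\mcS_+M_\emptyset$ is given by Lemma~\ref{lemma:Gamma}. Therefore
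$$
\mcS_+A(z)+\sum_{d\ge 0}\mcS_+\oG'_d\,z^{d+2}=\widehat\Gamma_+(z)\Big(1+\sum_{d\ge 0}\oG^\BO_dz^{d+2}\Big)+O(1/\mu).
$$
The case $n=0$ gives the limit of $A$, and subtracting it gives part~(3) for $\mcS_+$. Dividing by $\mcS_+A$, we obtain part~(2). The statements for $\mcS_-$ follow by complex conjugation of the coefficients. This completes the proof of the theorem.

\end{document}
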